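\documentclass[11pt, reqno]{amsart}

\usepackage[top=3.5cm, bottom=3cm, left=3cm, right=3cm]{geometry}
\usepackage{amsmath, amsthm, amssymb, enumitem, hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\setlist[itemize]{leftmargin=*, itemsep={2pt}}
\setlist[enumerate]{leftmargin=*, itemsep={2pt}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\newcommand{\Homb}{\Hom^{\bullet}}
\newcommand{\Db}{\mathrm{D^b}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Aut}{\mathrm{Aut}}
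\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\Gm}{\mathbf{G}_{\mathrm{m}}}

\begin{document}

\title{Semiorthogonal decompositions of the universal Fano hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study semiorthogonal decompositions of Fano hypersurfaces, of any degree $d \ge 2$ and dimension at least~$2$, that are defined over the moduli stack of semistable hypersurfaces. We show that they have no phantom components, and that on a general hypersurface those with fractional Calabi--Yau components are all mutations of the decomposition given by homological projective duality.
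\end{abstract}

\maketitle

\section{Introduction}
\label{section-intro}

Homological projective duality (HPD), introduced in~\cite{K07}, starts from a Lefschetz decomposition of a projective variety and produces a semiorthogonal decomposition of its universal hyperplane section. Much work has gone into computing the outcome; for smooth quadrics this was done by Kuznetsov and Perry~\cite{KP}, and for Veronese embeddings in~\cite{K08, BDFIK}. Much less is known about whether the outcome is canonical. In general, semiorthogonal decompositions violate the Jordan--H\"older property~\cite{BBS}, mutations need not act transitively~\cite{CHS}, and even a rational surface can contain a phantom, i.e.\ a nonzero admissible subcategory with zero Grothendieck group~\cite{Krah}. In this paper we address the question for hyperplane sections of Veronese embeddings, that is, for hypersurfaces.

We work over an algebraically closed field $\bk$ of characteristic~$0$. Let $V$ be a vector space of dimension $N \ge 4$, let $2 \le d < N$, and put $e = N - d$. Let $U \subset \Sym^d V^\vee$ be the open set of semistable forms, let $\cM = [U/\GL(V)]$, and let $\cX \to \cM$ be the universal hypersurface. HPD gives an $\cM$-linear semiorthogonal decomposition
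\begin{equation}
\label{eq:standard}
\Perf(\cX) = \langle \cK, \cO, \cO(1), \dots, \cO(e-1) \rangle,
\end{equation}
where each line bundle stands for the copy of $\Perf(\cM)$ that it generates. The fibers of~$\cK$ are the Kuznetsov components. For instance, they are generated by spinor bundles for quadrics, and are K3 categories for smooth cubic fourfolds.

By a \emph{universal decomposition} we mean an $\cM$-linear semiorthogonal decomposition of $\Perf(\cX)$ whose components are admissible and have nonzero general fiber. We call a component \emph{fractional Calabi--Yau} if a positive power of its relative Serre functor is a shift composed with tensoring by a line bundle on~$\cM$. The components of~\eqref{eq:standard} are the basic examples, cf.~\cite{K19}.

\begin{theorem}
\label{main-theorem}
Let $\Perf(\cX) = \langle \cA_1, \dots, \cA_m \rangle$ be a universal decomposition.
\begin{enumerate}
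\item
\label{main-phantom}
Every fiber of every $\cA_i$ contains an object with nonzero Hilbert polynomial; in particular, it is not a phantom. Moreover, $m \le N-1$.
\item
\label{main-unique}
If all the $\cA_i$ are fractional Calabi--Yau, then $m = e+1$, and over a dense open substack of~$\cM$ the decomposition is obtained from~\eqref{eq:standard} by mutations.
\end{enumerate}
\end{theorem}

For $d = 2$ the stack $\cM$ is the classifying stack of the orthogonal group, so the theorem is a statement about a single variety. We spell it out in even dimension, where the two spinor bundles $\cS_\pm$ form one component.

\begin{corollary}
\label{cor:quadrics}
Let $Q$ be a smooth quadric of even dimension $n \ge 2$. A semiorthogonal decomposition of $\Db(Q)$ with nonzero $\Aut(Q)$-invariant components has no phantom components, and has length at most $n+1$. Those of length $n+1$ form one free orbit of the braid group, that of
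\begin{equation*}
\Db(Q) = \big\langle \langle \cS_+, \cS_- \rangle, \cO, \cO(1), \dots, \cO(n-1) \big\rangle.
\end{equation*}
\end{corollary}

The closest earlier results concern individual varieties of small dimension. Transitivity of mutations was proved for del Pezzo surfaces in~\cite{KO}, and for Fano threefolds with a full exceptional collection of length~$4$ in~\cite{Nord}. Absence of phantoms was proved for~$\bP^2$ by Pirozhkov~\cite{Pir} and for certain other rational surfaces in~\cite{BK}. See~\cite{Report} for a recent list of questions in dimension~$3$. Ordinary numerical invariants do not suffice in higher dimension: mutations already fail to be transitive on exceptional bases of $\mathrm{K}_0(\bP^4)$~\cite{Eli}.

We take from~\cite{Pir} the idea of studying an admissible subcategory through the autoequivalence it induces on a Calabi--Yau category, and from~\cite{Nord} the reduction of transitivity to a factorization problem in a free group. Simplifying an object by spherical twists goes back to~\cite{IU}, and proving freeness by gradings is in the spirit of~\cite{Lic}. The new ingredient is a replacement for Mukai's lemma, which drives such arguments in dimension~$2$. We specialize to a semistable hypersurface with an action of $\mathrm{O}(2)$. There, the vanishing of the two highest weight spaces in the self-extensions of an object singles out a twist that simplifies it (Proposition~\ref{prop:descent}).

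These results fall short of a classification of all semiorthogonal decompositions of a given smooth hypersurface. We use that the decomposition extends to one particular semistable hypersurface, which is singular if $d \ge 3$. For even-dimensional quadrics we use invariance under both components of $\Aut(Q)$. We also do not know whether every universal decomposition can be refined to one with fractional Calabi--Yau components.

In~\S\ref{section-local} we introduce the special hypersurface and its Calabi--Yau category. Theorem~\ref{main-theorem} and Corollary~\ref{cor:quadrics} are proved in~\S\ref{section-proof}. Throughout, functors are derived, and triangulated categories are idempotent complete and carry their natural dg enhancements.

\section{A special hypersurface and its Calabi--Yau category}
\label{section-local}

In this section we choose the fiber on which all computations take place. We then describe the total space of its canonical bundle in two ways: one is adapted to semiorthogonal decompositions, and the other to weights.

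\subsection{The special hypersurface}
\label{subsection-special}

Write $N = gd + \nu$ with $1 \le \nu \le d$, so that $g \ge 1$. Let $X \subset \bP(V)$ be defined by
\begin{equation*}
f = \sum_{a=1}^g z_{a1} z_{a2} \cdots z_{ad} + \sum_{a=1}^\nu v_a^d.
\end{equation*}
This form is semistable. Indeed, its diagonal stabilizer acts on the coordinates by pairwise distinct characters. If $f$ were unstable, Kempf's optimal destabilizing flag~\cite{Kempf} would be preserved by this group, so there would be a diagonal destabilizing one-parameter subgroup. This is impossible, as $(1, \dots, 1)$ is a positive combination of the exponents of~$f$.

Put $x_+ = z_{11}$ and $x_- = z_{12}$, and denote the other $N-2$ coordinates collectively by~$y$. Then
\begin{equation*}
f = x_+ x_- h(y) + f'(y).
\end{equation*}
We use the following symmetries of~$f$.
\begin{itemize}
\item The torus $\bT_0 = \Gm$, for which $x_\pm$ has weight $\pm 1$ and $y$ has weight~$0$. The word \emph{weight} will always refer to~$\bT_0$.
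\item The torus $\bT_1$, which is trivial for even $d$, and for odd $d$ is the identity component of the group of diagonal matrices that fix $f$ and scale $x_+$ and $x_-$ equally.
\item The involution $\sigma$ that exchanges $x_+$ and $x_-$. It inverts $\bT_0$ and commutes with~$\bT_1$.
\item The map $\tau$, which is the reflection $v_1 \mapsto -v_1$ if $d = 2$, and the identity otherwise.
\end{itemize}
Let $\bT = \bT_0 \times \bT_1$, let $R$ be its representation ring, and let $\cC = \Perf([X/\bT])$. We call a subcategory of $\cC$ \emph{good} if it is admissible and is preserved by $\sigma^*$, $\tau^*$, and twists by characters. By base change~\cite{K11, BFN} along $\mathrm{B}\bT \to \mathrm{B}\mathrm{Stab}(f) \to \cM$, a universal decomposition induces a decomposition of $\cC$ with good components, compatibly with projection functors and relative Serre functors.

Let $\Lambda \subset \mathrm{K}_0(\cC)$ be the $R$-submodule spanned by the classes $[\cO_X(j)]$.

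\begin{lemma}
\label{lemma:lambda}
The module $\Lambda$ is free of rank $N-1$. The Euler form on $\Lambda$ has nonzero determinant, even after specialization at $1 \in \bT$.
\end{lemma}

\begin{proof}
The coordinates other than $v_1$ have no common zero on~$X$. Their Koszul complex shows that $\cO, \dots, \cO(N-2)$ span~$\Lambda$. The ordinary Euler form on these bundles is nondegenerate, because the Hilbert polynomial of $X$ has degree~$N-2$.
\end{proof}

\subsection{Twists along admissible subcategories}

Let $\pi \colon Y \to X$ be the total space of~$\cO_X(-e)$, with zero section $\iota \colon X \to Y$. Note that $\cO_X(-e)$ differs from $\omega_X$ by a character trivial on~$\bT_0$. Let an additional $\Gm$ scale the fibers of~$\pi$. We denote by $q$ its character such that the normal bundle of $X$ is $\cO_X(-e) \otimes q$, and call the corresponding grading the \emph{$q$-degree}.

Let $\cD$ be the category of $\bT \times \Gm$-equivariant perfect complexes on $Y$ supported on~$X$. It is generated by the twists of the objects $\iota_*\cO_X(j)$ by characters. For $F, G \in \cD$ we write $\Homb(F,G)$ for the non-equivariant graded $\Hom$. This is a finite-dimensional representation of $\bT \times \Gm$, and $\Homb(F,G)_j$ denotes its part of weight~$j$. By Serre duality, $\Homb(F,G)_j$ and $\Homb(G,F)_{-j}$ have the same dimension. We write $F \approx G$ if $F$ and $G$ agree up to a shift and a character. We call $F$ \emph{symmetric} if $\sigma^*F \cong F \cong \tau^*F$.

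Let $\cG$ be the group of dg autoequivalences of $\cD$ that commute with $\sigma^*$, $\tau^*$, and twists by characters. For a good subcategory $\cA \subset \cC$, let $P_\cA$ be the right adjoint of its inclusion, applied in each $q$-degree, and put
\begin{equation*}
T_\cA = \Cone(\iota_* P_\cA \iota^! \to \mathrm{id}_\cD).
\end{equation*}
We recall the factorization theorem of~\cite{AA, HLS}. If the cotwist of a spherical functor is the Serre functor of its source up to shift, then its restrictions to the components of a semiorthogonal decomposition are spherical, and its twist is the product of their twists. We apply it to $\iota_*$, whose cotwist is a shift of tensoring by the normal bundle; the extra character is harmless for good subcategories. Thus $T_\cA \in \cG$, and for a decomposition $\cC = \langle \cA_1, \dots, \cA_m \rangle$ with good components
\begin{equation}
\label{eq:factorization}
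T_{\cA_1} T_{\cA_2} \cdots T_{\cA_m} \cong - \otimes \cO_Y(-e) \otimes q.
\end{equation}
Applied to two adjacent components, the same theorem shows that a mutation changes the tuple $(T_{\cA_i})$ by a Hurwitz move $(a,b) \mapsto (aba^{-1}, a)$ or its inverse.

Since $\iota^! \iota_* F = F \oplus F(-e) \otimes q[-1]$ for $F \in \cC$, we have
\begin{equation}
\label{eq:twist-formula}
T_\cA(\iota_* F) \cong
\begin{cases}
\iota_* P_\cA(F(-e)) \otimes q & \text{if $F \in \cA$}, \\
\iota_* \Cone(P_\cA F \to F) & \text{if $F \in {}^\perp\cA$}.
\end{cases}
\end{equation}
Up to a shift and a character trivial on $\bT_0$, the functor $F \mapsto P_\cA(F(-e))$ is the Serre functor of~$\cA$. Let $\cD^{\ge 0}$ be the thick subcategory generated by $\iota_*\cC \otimes q^j$ for $j \ge 0$.

\begin{lemma}
\label{lemma:recover}
A good subcategory $\cA$ is determined by $T_\cA(\cD^{\ge 0})$.
\end{lemma}

\begin{proof}
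By~\eqref{eq:twist-formula}, the parts of $q$-degree $0$ of the objects $\pi_* G$, for $G \in T_\cA(\cD^{\ge 0})$, are exactly the objects of~$\cA^\perp$.
\end{proof}

\subsection{The Landau--Ginzburg description}

Let $E_0 = \iota_*\cO_X$ and let $T_0$ be the twist along it, so that $T_0(F) = \Cone(\Homb(E_0,F) \otimes E_0 \to F)$. Define
\begin{equation*}
\rho = T_0 \circ (- \otimes \cO_Y(1)), \qquad E_i = \rho^i(E_0), \qquad T_i = \rho^i T_0 \rho^{-i} \qquad (i \in \bZ).
\end{equation*}
Thus $T_i \in \cG$ is the twist along the symmetric spherical object~$E_i$.

Let $\bA = \Spec \bk[x_\pm, y, p, r]$, graded so that $x_\pm$ and $y$ are sections of $\cO(1)$, $p$ is a section of $\cO(-d)$, and $r$ is a section of $\cO(-e)$. We consider graded factorizations of $pf$, with $p$ in cohomological degree~$2$, that are equivariant for $\bT \times \Gm$, where the last factor scales~$r$. Consider the loci
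\begin{equation*}
\bA_+ = \{(x_\pm, y) \ne 0\}, \qquad \bA_- = \{(p,r) \ne 0\}, \qquad \Pi = \{x_\pm = y = 0\} \subset \bA_-.
\end{equation*}
We regard $\Pi$ as the weighted projective line with weights $d$ and~$e$.

We use two standard equivalences. By Kn\"orrer periodicity~\cite{Hir}, factorizations on $\bA_+$ form the equivariant bounded derived category of~$Y$; we normalize this so that $K = \cO_{\bA}/(p,r)$ corresponds to~$E_0$. By the window theorem~\cite{Seg, BFK}, the category of finite free factorizations on $\bA$ with terms among $\cO, \dots, \cO(N-1)$ restricts by equivalences to both $\bA_+$ and~$\bA_-$.

\begin{lemma}
Under these equivalences $\rho$ becomes the twist by $\cO(1)$ on $\bA_-$, and we have $E_i \approx \cO_\Pi(N+i)$. All objects of $\cD$ are supported on~$\Pi$.
\end{lemma}

\begin{proof}
This is the window shift computation of~\cite{Seg, HLS}. The Koszul model of $K$ has terms $\cO$, $\cO(d)$, $\cO(e)$, $\cO(N)$. If a minimal factorization $G$ has terms among $\cO, \dots, \cO(N)$, then $\Homb(K,G)$ is the multiplicity space of $\cO(N)$ in~$G$. The cone of the evaluation map therefore lies in the window, and it agrees with $G$ on~$\bA_-$. For $G = F(1)$ with $F$ in the window, $\Homb(K,G)$ is unchanged by restriction to~$\bA_+$, which gives the first claim. Taking for $G$ the Koszul model of $\cO_\bA(N)/(x_\pm,y)$ gives the second. The last holds because the $E_i$ generate~$\cD$.
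\end{proof}

From now on $F(1)$ denotes the twist on $\bA_-$ or on its subvarieties. Let
\begin{equation*}
\Pi \xrightarrow{\ \kappa\ } \bA' = \{x_+ = x_- = 0\} \xrightarrow{\ \epsilon\ } \bA_-
\end{equation*}
be the embeddings. Let $\cD'$ be the category of $\bT_1 \times \Gm$-equivariant graded factorizations of $pf'$ on $\bA'$ supported on~$\Pi$. Write $E_i = \epsilon_* E'_i$, with $E'_i$ a line bundle on~$\Pi$ up to shift. Let $V' \subset V$ be the subspace with coordinates~$y$. As $f' \in (y)^2$, the Koszul factorization gives
\begin{equation}
\label{eq:kappa}
\kappa^*\kappa_* L \cong \bigoplus_k \wedge^k V'^\vee \otimes L(-k)[k], \qquad
\Homb(\kappa_* L, \kappa_* L') \cong \bigoplus_k \wedge^k V' \otimes \Homb(L, L'(k))[-k].
\end{equation}
In particular, $\cD'$ has finite-dimensional $\Homb$ and the Krull--Schmidt property.

\begin{lemma}
\label{lemma:homs}
Put $H_{ij} = \Homb(E'_i, E'_j(1))$.
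\begin{enumerate}
\item
\label{homs-self}
We have $\Homb(E'_i, E'_i) = \bk$ and $H_{ii} = 0$. The space $\Homb(E'_i, E'_i(2))$ is one-dimensional, of nonzero $q$-degree.
\item
\label{homs-dim}
We have $\dim H_{ij} = 1$ if $|i-j| = 1$, and $\dim H_{ij} \ge 2$ if $|i-j| \ge 2$.
\item
\label{homs-class}
For $i \ne j$, the class of $H_{ij}$ in $R[q^{\pm 1}]$ is nonzero.
\end{enumerate}
\end{lemma}

\begin{proof}
The bundle $\cO_\Pi(l)$ is acyclic for $0 < l < N$. For $l = 0$ and $l = N$ its cohomology is spanned by $1$ and $(pr)^{-1}$ respectively. Now~\eqref{homs-self} follows from~\eqref{eq:kappa}.

By Serre duality on $\Pi$ we have $H_{ij} \approx H_{ji}^\vee$, so we may assume that $l = i-j-1 \ge 0$. Then $\dim H_{ij}$ is the coefficient of $u^l$ in
\begin{equation*}
\frac{(1+u)^{N-2}}{(1-u^d)(1-u^e)}.
\end{equation*}
This is $1$ for $l = 0$. For $l \ge 1$ put $\mu = \min(d,e) \le N-2$, and take $k \equiv l \pmod \mu$ with $1 \le k \le \mu$. The coefficient is at least $\binom{N-2}{k}$, which is at least $2$ unless $k = \mu = N-2$. In that case the constant term of the numerator contributes as well. This proves~\eqref{homs-dim}.

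For~\eqref{homs-class} we look at the coefficient of the highest power of $r$ that can occur, which reduces us to $0 \le l < e$. We have to show that
\begin{equation*}
\sum_{|I| \le l,\ |I| \equiv l \bmod d} (-1)^{|I|} \chi_I \ne 0,
\end{equation*}
where $I$ runs over sets of $y$-variables and $\chi_I$ is the character of $\bT_1$ on the corresponding line in $\wedge^{|I|}V'$. If $d$ is even, the sum is nonempty and all the signs agree.

Let $d$ be odd, and call the sets $\{z_{a1}, \dots, z_{ad}\}$ for $a \ge 2$ \emph{blocks}. Two sets have the same character exactly when they differ by whole blocks and variables~$v_a$. Call $I$ \emph{small} if it contains no block and no~$v_a$. The largest size of a small set is $l_0 = d-2+(g-1)(d-1)$. If $l \le l_0$, take $I$ small of size $l$; then $\chi_I$ has coefficient~$\pm 1$. If $l > l_0$, take a small $I$ that meets every block and has $|I| \equiv l-1 \pmod d$. For $g \ge 2$ this is possible because the available sizes $g-1, \dots, l_0$ cover all residues, and for $g = 1$ because then $l = d-1$. The sets contributing to $\chi_I$ are the $I \cup \{v_a\}$, so its coefficient is~$\pm\nu$.
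\end{proof}

We record the class of $F \in \cD$ as $[\pi_*F] \in \mathrm{K}_0(\cC)[q^{\pm 1}]$. The module $\Lambda[q^{\pm 1}]$ is spanned by the~$[E_i]$, since both it and their span are preserved by $T_0^{\pm 1}$ and $\rho^{\pm 1}$, and hence by $\cO_Y(\pm 1)$. By the \emph{slopes} of an automorphism of $\Lambda[q^{\pm 1}]$ we mean the $q$-adic valuations of its eigenvalues.

\begin{lemma}
\label{lemma:slopes}
The slopes of $T_0$ are $0$ with multiplicity $N-2$, and $1$ with multiplicity~$1$. The slopes of $\rho$ are $0$ with multiplicity $d-1$, and $1/e$ with multiplicity~$e$.
\end{lemma}

\begin{proof}
The image of $T_0 - 1$ lies in the span of $[E_0]$, on which $T_0$ has slope $1$ by~\eqref{eq:twist-formula}. So the slopes of $\rho$ add up to~$1$. The Koszul complex of $p,r$ on $\Pi$ gives $(\rho^d - 1)(\rho^e - q^{\delta}) = 0$ with $\delta \in \{1,-1\}$. Hence $\delta = 1$, and exactly $e$ of the $N-1$ slopes equal~$1/e$.
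\end{proof}

\section{Proof of Theorem~\ref{main-theorem}}
\label{section-proof}

Most of the proof is a computation of the group~$\cG$. It has the following steps.
\begin{itemize}
\item In~\S\ref{step-1} we classify the objects $Z \in \cD'$ with $\Homb(Z, Z(1)) = 0$.
\item In~\S\ref{step-2} we express the highest weight spaces of $\Homb$ in $\cD$ in terms of~$\cD'$.
\item In~\S\ref{step-3} we combine these results to simplify symmetric objects by twists.
\item In~\S\ref{step-4} we show that the twists $T_i$ generate a free group, already on $\Lambda[q^{\pm 1}]$.
\item In~\S\ref{step-5} we deduce that $\cG$ is essentially the free product $\langle T_0 \rangle * \langle \rho \rangle$.
\end{itemize}
In~\S\ref{step-6} and~\S\ref{step-7} we apply this to the factorization~\eqref{eq:factorization}, and obtain the two parts of the theorem.

\subsection{Objects orthogonal to their twist}
\label{step-1}

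\begin{lemma}
\label{lemma:isotypic}
Let $Z \in \cD'$ satisfy $\tau^*Z \cong Z$ and $\Homb(Z,Z(1)) = 0$. Then $Z \cong M \otimes E'_i$ for one index $i$ and a graded representation $M$ of $\bT_1 \times \Gm$.
\end{lemma}

\begin{proof}
Each variable $y$ gives a morphism $Z \to Z(1)$, which must vanish. Hence $Z$ is a direct summand of its tensor product with the Koszul complex of the variables~$y$, that is, of $\kappa_*\kappa^*Z$. Equivariant coherent sheaves on $\Pi$ form a hereditary category. So $\kappa^*Z$ is a sum of shifts of line bundles and of indecomposable torsion sheaves $L$, supported at $p = 0$ or at $r = 0$. We claim that $Z$ has no nonzero summand in common with such a~$\kappa_*L$. Given this, $Z$ is a sum of objects $E'_i$ up to shifts and characters, and only one index occurs by Lemma~\ref{lemma:homs}\eqref{homs-dim}.

Suppose first that $d \ge 3$ or that $L$ is supported at $p = 0$. We show that $\kappa_*L$ is indecomposable. The terms of the differential that are linear in $y$ give natural operators on~$\kappa^*(-)$. On $\kappa^*\kappa_*L = L \otimes \wedge^\bullet V'^\vee$ they are the contractions with vectors of~$V'$, up to multiples of $p$ if $d = 2$. The algebra $B = \bigoplus_j \Homb(L, L(j))$ has a nilpotent ideal $\mathfrak{n}$ such that $B/\mathfrak{n}$ is a graded field, and $p \in \mathfrak{n}$ if $L$ is supported at $p = 0$. If $\varphi$ is an idempotent endomorphism of $\kappa_*L$, then modulo $\mathfrak{n}$ the matrix $\kappa^*\varphi$ commutes with all contractions. It therefore lies in an exterior algebra over $B/\mathfrak{n}$, so $\kappa^*\varphi$ is $0$ or~$1$. Since $\kappa^*$ is conservative on $\cD'$, the same holds for~$\varphi$.

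Now $L(d) \approx L$ or $L(e) \approx L$, because $p$ or $r$ is invertible on~$L$. The term $k = d-1$ or $k = e-1$ of~\eqref{eq:kappa} shows that $\Homb(\kappa_*L, \kappa_*L(1)) \ne 0$. So $\kappa_*L$ is not a summand of~$Z$.

Suppose now that $d = 2$ and $L$ is supported at $r = 0$. There $p$ is invertible, and $f'$ is a nondegenerate quadratic form. By Kn\"orrer periodicity, an indecomposable summand $Z_1$ of $\kappa_*L$ is the tensor product of some $\bk[r]/(r^l)$ with a spinor factorization of~$f'$. Both the twist by $\cO(1)$ and the reflection $\tau$ exchange the two spinor factorizations up to shift, or preserve the only one. Hence $Z_1(1) \approx \tau^*Z_1$. If $Z_1$ were a summand of $Z$, then $\tau^*Z_1$ would be one too, contradicting $\Homb(Z,Z(1)) = 0$.
\end{proof}

\subsection{The weight spectral sequence}
\label{step-2}

For $F \in \cD$ write
\begin{equation*}
\epsilon^*F = \bigoplus_j F_j, \qquad F_j \in \cD',
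\end{equation*}
where $F_j$ has weight~$j$. If $F \ne 0$ then $\epsilon^*F \ne 0$, as $F$ is supported on~$\Pi$. If $F$ is symmetric then $F_j \cong F_{-j} \cong \tau^*F_j$, because $\sigma$ acts trivially on~$\bA'$. The \emph{width} of a nonzero symmetric object $F$ is the largest $s$ with $F_{s+1} \ne 0$.

Represent $F$ by a finite free factorization, and write it as $(\bigoplus F_j)[x_+,x_-]$ with differential $\sum \partial_{ab} x_+^a x_-^b$. The coefficients $\partial_{10}$ and $\partial_{01}$ give morphisms in $\cD'$
\begin{equation*}
\partial_+ \colon F_j \to F_{j-1}(-1), \qquad \partial_- \colon F_j \to F_{j+1}(-1),
\end{equation*}
which are natural in~$F$. Here and in~\S\ref{step-3} we suppress cohomological shifts and characters of~$\bT_1$, but not $q$-degrees.

For $E = E_i$ and $E' = E'_i$, the Koszul model is $E'[x_+,x_-] \otimes \wedge(\psi_+,\psi_-)$. Its differential is that of $E'$ plus $x_+ \partial_{\psi_+} + x_- \partial_{\psi_-} + phx_+\psi_-$. So $\epsilon^*E$ has the part $E'(-1)\psi_\pm$ in weight~$\pm 1$ and the part $E' \oplus E'(-2)\psi_+\psi_-$ in weight~$0$, and $\partial_- = \partial_{\psi_-}$. In particular $E$ has width~$0$. By adjunction,
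\begin{equation}
\label{eq:adjunction}
\Homb(E,F)_j = \Homb(E', F_j(2)), \qquad \Homb(F,E)_j = \Homb(F_{-j}, E').
\end{equation}

\begin{lemma}
\label{lemma:ss}
For $F, G \in \cD$ and $n \in \bZ$ there is a finite spectral sequence converging to a shift of $\Homb(F,G)_n$. Its first page is the sum of the spaces
\begin{equation*}
\Homb(F_i, G_j(k-l)) \cdot x_+^{-k} x_-^l, \qquad k \ge 1, \quad l \ge 0, \quad j-i-k-l = n,
\end{equation*}
placed in column $l-k$. The differential $d_1$ is the commutator with $x_+\partial_+ + x_-\partial_-$.
\end{lemma}

\begin{proof}
The sheaf $\Hom$ complex from $F$ to $G$ is acyclic where $x_+ \ne 0$. Up to a shift we may therefore tensor it over $\bk[x_+]$ with $\bk[x_+^{\pm 1}]/\bk[x_+]$. Take the \v{C}ech complex for the cover by $\{p \ne 0\}$ and $\{r \ne 0\}$, and filter it by $l-k$. The term $\partial_{ab}x_+^a x_-^b$ raises $l-k$ by $a+b$, and only finitely many $(i,j,k,l)$ occur in a given weight.
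\end{proof}

In particular, if $F$ and $G$ are symmetric of widths $s$ and $t$, then $\Homb(F,G)$ has weights at most $s+t+1$, and
\begin{equation}
\label{eq:top}
\Homb(F,G)_{s+t+1} = \Homb(F_{s+1}, G_{t+1}(1)).
\end{equation}

\subsection{Descent by spherical twists}
\label{step-3}

Let $F$ be symmetric of width $s$, and assume that $\Homb(F,F)_{2s+1} = 0$. By~\eqref{eq:top} and Lemma~\ref{lemma:isotypic},
\begin{equation}
\label{eq:M}
F_{s+1} \cong F_{-s-1} \cong M \otimes E'(-1)
\end{equation}
for some $E' = E'_i$ and $M \ne 0$. Put $E = E_i$. By~\eqref{eq:adjunction} and Lemma~\ref{lemma:homs}\eqref{homs-self}, both $\Homb(E,F)$ and $\Homb(F,E)$ have weights at most~$s$. Put
\begin{equation*}
H = \Homb(E,F)_s = \Homb(E',F_s(2)), \qquad H' = \Homb(F,E)_s = \Homb(F_{-s},E').
\end{equation*}
Serre duality and symmetry give $\dim H = \dim H'$. Composition with $\partial_-$ defines maps
\begin{equation*}
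\beta \colon H \to M, \qquad \beta' \colon H' \to M^\vee.
\end{equation*}
The map $\beta$ sends a morphism $E \to F$ to the morphism it induces between the highest weight parts of $\epsilon^*E$ and $\epsilon^*F$. Likewise, $\beta'$ sends a morphism $F \to E$ to the morphism it induces between the lowest weight parts. By naturality of $\partial_-$, it suffices to check both claims for the identity of~$E$. Under~\eqref{eq:adjunction} the identity corresponds to the inclusion of $E'(-2)\psi_+\psi_-$ and to the projection onto~$E'$. The claims follow since $\partial_-$ takes $\psi_+\psi_-$ to $\pm\psi_+$, and $\psi_-$ to~$1$.

\begin{proposition}
\label{prop:descent}
Assume in addition that $\Homb(F,F)_{2s} = 0$. Then one of the symmetric objects $T_i(F)$ and $T_i^{-1}(F)$ has width at most $s$, and has weight $s+1$ part $\bar{M} \otimes E'(-1)$ with $\dim \bar{M} < \dim M$.
\end{proposition}

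\begin{proof}
Let $\ell$ be the line $\Homb(E',E'(2))$. Composition with $\partial_+$ defines maps $\alpha \colon M \otimes \ell \to H$ and $\alpha' \colon M^\vee \otimes \ell \to H'$. In weight $2s$, only the monomials $x_+^{-2}$, $x_+^{-1}$, and $x_+^{-1}x_-$ contribute to Lemma~\ref{lemma:ss}. Up to signs, the first page is
\begin{equation}
\label{eq:first-page}
M^\vee \otimes M \otimes \ell
\xrightarrow{\ (1 \otimes \alpha,\ \alpha' \otimes 1)\ }
(M^\vee \otimes H) \oplus (H' \otimes M)
\xrightarrow{\ 1 \otimes \beta + \beta' \otimes 1\ }
M^\vee \otimes M.
\end{equation}
The spectral sequence converges to zero. So~\eqref{eq:first-page} is exact in the middle, and $d_2$ identifies its homology at the two ends. The two end terms are not isomorphic as graded spaces, because $\ell$ has nonzero $q$-degree. Hence $H$ and $H'$ are nonzero.

Since~\eqref{eq:first-page} is a complex, $1 \otimes \beta\alpha = \pm \beta'\alpha' \otimes 1$. After trivializing $\ell$, the maps $\beta\alpha$ and $\beta'\alpha'$ are therefore scalars. They change the $q$-degree, so they vanish. We obtain inclusions
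\begin{equation*}
\im d_1
\subset (M^\vee \otimes \im\alpha) \oplus (\im\alpha' \otimes M)
\subset (M^\vee \otimes \ker\beta) \oplus (\ker\beta' \otimes M)
\subset \ker d_1.
\end{equation*}
The first has codimension $\rk\alpha \cdot \rk\alpha'$, and the last has codimension $\rk\beta \cdot \rk\beta'$. Exactness thus gives
\begin{equation*}
\rk\alpha \cdot \rk\alpha' = \rk\beta \cdot \rk\beta' = 0, \qquad \im\alpha = \ker\beta, \qquad \im\alpha' = \ker\beta'.
\end{equation*}
In particular, $\alpha = 0$ or $\alpha' = 0$, so $\beta$ or $\beta'$ is injective.

Suppose that $\beta$ is injective. The object $T_i(F) = \Cone(\Homb(E,F) \otimes E \to F)$ has width at most~$s$, and its weight $s+1$ part is $\Cone(\beta) \otimes E'(-1)$. So $\bar{M} = M/\beta(H)$. If $\beta'$ is injective, the same argument applies to the weight $-s-1$ part of $T_i^{-1}(F)$, which is the fiber of $F \to \Homb(F,E)^\vee \otimes E$.
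\end{proof}

The next lemma identifies the objects at which the descent will stop.

\begin{lemma}
\label{lemma:end}
If $F$ is indecomposable, and in~\eqref{eq:M} we have $s = 0$ and $\dim M = 1$, then $F \approx E$.
\end{lemma}

\begin{proof}
We may assume that $M = \bk$. The restriction of $F$ to $\{x_+ = 0,\ x_- \ne 0\}$ vanishes. The weight zero part of its pushforward to $\bA'$ is filtered with factors $F_j(-j)$. So there is a distinguished triangle
\begin{equation*}
F_{-1}(1) \xrightarrow{\ \partial_-\ } F_0 \xrightarrow{\ \partial_-\ } F_1(-1).
\end{equation*}
Its connecting morphism is an element of $\Homb(E',E'(2))$ of $q$-degree $0$, hence is zero. Thus the triangle splits, and $\beta$ and $\beta'$ are surjective. The former gives a morphism $E \to F$ that is invertible in weight~$1$. The latter gives a morphism $F \to E$ that is invertible in weight~$-1$, and applying $\sigma^*$ we get one that is invertible in weight~$1$. The composite $E \to F \to E$ is a nonzero scalar, so $E$ is a summand of~$F$.
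\end{proof}

\subsection{Freeness}
\label{step-4}

By a \emph{reduced word of length $l$} we mean a product $w = T_{i_1}^{k_1} \cdots T_{i_l}^{k_l}$ with all $k_a \ne 0$ and $i_a \ne i_{a+1}$. Let $\chi(F,G) \in R[q^{\pm 1}]$ denote the class of $\Homb(F,G)$.

\begin{lemma}
\label{lemma:growth}
Let $w$ be a reduced word of length $l \ge 1$, and let $j \ne i_l$. Then $w(E_j)$ has width~$l$. For $i \ne i_1$, the part of $\chi(E_i, w(E_j))$ of weight $l+1$ is nonzero.
\end{lemma}

\begin{proof}
Say that a symmetric object $F$ has \emph{type $(s,j)$} if it has width $s$ and $F_{s+1} = M \otimes E'_j(-1)$ with $[M] \ne 0$ in $R[q^{\pm 1}]$. Thus $E_j$ has type $(0,j)$. Let $F$ have type $(s,j)$, and let $i \ne j$. By~\eqref{eq:adjunction}, $\Homb(E_i,F)$ has weights at most $s+1$, and its weight $s+1$ part is $M \otimes H_{ij}$. This has nonzero class by Lemma~\ref{lemma:homs}\eqref{homs-class}, since $R[q^{\pm 1}]$ is a domain.

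For $k \ne 0$, the object $T_i^k(F)$ is an iterated extension of $F$ and shifts of $\Homb(E_i,F) \otimes T_i^a(E_i)$, for $|k|$ consecutive values of~$a$. By~\eqref{eq:twist-formula}, $T_i^a(E_i)$ is a shift of $E_i$ twisted by a character of weight $0$ and $q$-degree~$a$. So the highest weight of $\epsilon^*T_i^k(F)$ is $s+2$. The part of that weight is a sum of copies of the exceptional object $E'_i(-1)$, and its multiplicity space has class $[M][H_{ij}]$ times a sum of monomials of distinct $q$-degrees. Hence $T_i^k(F)$ has type $(s+1,i)$. Both claims follow by induction.
\end{proof}

\subsection{The group of autoequivalences}
\label{step-5}

Call $\Psi \in \cG$ \emph{scalar} if $\Psi(E_i) \approx E_i$ for all~$i$. The shift and the character are then independent of $i$, as all the spaces $\Homb(E_i,E_j)$ are nonzero and finite-dimensional. The character has weight $0$ by symmetry. So $\Psi$ acts on $\Lambda[q^{\pm 1}]$ by a scalar of weight $0$, whose slope is an integer. Also, $\Psi$ commutes with all the~$T_i$.

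\begin{theorem}
\label{theorem:aut}
Every $\Phi \in \cG$ can be written as $w\rho^a\Psi$, where $\Psi$ is scalar, for a unique reduced word $w$ and a unique $a \in \bZ$. The scalar elements form a normal subgroup, and the quotient $\bar\cG$ is the free product of the infinite cyclic groups generated by $T_0$ and~$\rho$. In particular, $\cG$ preserves~$\Lambda[q^{\pm 1}]$.
\end{theorem}

\begin{proof}
Let $J \subset \bZ$ be a finite interval containing $0$ and $1$, and put $F = \Phi(\bigoplus_{j \in J} E_j)$. By~\eqref{eq:top}, $\Homb(F,F)$ has weights at most~$1$. So Proposition~\ref{prop:descent} applies to $F$ and to its images under twists, as long as the width is at least~$1$. By induction on $(s, \dim M)$, there is a word $w_J$ such that the objects $F^j = w_J\Phi(E_j)$, for $j \in J$, have width at most~$0$.

Each $F^j$ is symmetric and indecomposable, and $\Homb(F^j,F^j)$ is nonzero and of weight~$0$. Hence $F^j$ has width exactly $0$, and by~\eqref{eq:M} its weight $1$ part is $M_j \otimes E'_{i(j)}(-1)$ for some $M_j$ and~$i(j)$. Computing $\Homb(F^j,F^{j+1})_1 = \Homb(E_j,E_{j+1})_1$ by~\eqref{eq:top}, we get
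\begin{equation*}
\dim M_j \cdot \dim M_{j+1} \cdot \dim H_{i(j),i(j+1)} = 1.
\end{equation*}
Thus $\dim M_j = 1$, so $F^j \approx E_{i(j)}$ by Lemma~\ref{lemma:end}. Moreover, $|i(j+1) - i(j)| = 1$ by Lemma~\ref{lemma:homs}\eqref{homs-dim}.

Put $w_0 = w_{\{0,1\}}$. The word $w_J w_0^{-1}$ takes two different objects $E_i$ to objects of width~$0$, so it reduces to the empty word by Lemma~\ref{lemma:growth}. Hence $\Phi_0 = w_0\Phi$ satisfies $\Phi_0(E_j) \approx E_{i(j)}$ for all $j \in \bZ$. The map $j \mapsto i(j)$ is injective, so either $i(j) = a + j$ for all $j$, or $i(j) = a - j$ for all~$j$.

In the second case $\Phi_0\rho\Phi_0^{-1}\rho$ is scalar, say of slope $b \in \bZ$. Then the slopes of $\rho$, with their multiplicities, are invariant under $\lambda \mapsto b - \lambda$. By Lemma~\ref{lemma:slopes} this forces $b = 1/e$ and $d-1 = e$. So $N = 3$, which is excluded. Therefore $\rho^{-a}\Phi_0$ is scalar, and $\Phi$ has the required form. Uniqueness follows from Lemma~\ref{lemma:growth}.

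It follows that $\cG$ permutes the objects $w(E_i)$ up to~$\approx$. The kernel of this action consists of the scalar elements. The quotient is the semidirect product of the free group on the $T_i$ with~$\langle \rho \rangle$, which is $\langle T_0 \rangle * \langle \rho \rangle$.
\end{proof}

\subsection{Absence of phantoms}
\label{step-6}

Let $\cA \subset \cC$ be a good subcategory. For $F \in \cC$, the coefficient of $q^0$ in the class of $T_\cA(\iota_*F)$ is $[F] - [P_\cA F]$. So by Theorem~\ref{theorem:aut}, $P_\cA$ induces an idempotent endomorphism of~$\Lambda$. Denote its image by $\Lambda_\cA$ and its rank by~$\rk\cA$. The image of $T_\cA - 1$ on $\Lambda[q^{\pm 1}]$ lies in $\Lambda_\cA[q^{\pm 1}]$, on which $T_\cA$ acts as $q$ times an automorphism of $\Lambda_\cA$, by~\eqref{eq:twist-formula}. Thus
\begin{equation}
\label{eq:slopes-A}
\text{$T_\cA$ has slope $1$ with multiplicity $\rk\cA$, and its other slopes are $0$.}
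\end{equation}
Taking determinants in~\eqref{eq:factorization}, we find for any decomposition with good components that
\begin{equation}
\label{eq:ranks}
\rk\cA_1 + \dots + \rk\cA_m = N-1.
\end{equation}

\begin{lemma}
\label{lemma:equal}
Let $\cA$ and $\cA'$ be good subcategories.
\begin{enumerate}
\item
\label{equal-twists}
If $\rk\cA = \rk\cA'$ and $T_\cA = T_{\cA'}$ in $\bar\cG$, then $\cA = \cA'$.
\item
\label{equal-zero}
If $\rk\cA = 0$, then $\cA = 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In~\eqref{equal-twists}, the element $\Psi = T_{\cA'}^{-1}T_\cA$ is scalar, and it has slope $0$ by~\eqref{eq:slopes-A}. Each object $\iota_*\cO_X(j)$ has the form $w(E_i)$, so $\Psi$ changes it only by a shift and a character of~$\bT$. Hence $\Psi$ preserves $\cD^{\ge 0}$, and Lemma~\ref{lemma:recover} applies.

In~\eqref{equal-zero}, $T_\cA = w\rho^a\Psi$ acts trivially on $\Lambda[q^{\pm 1}]$. So all the classes $\chi(E_i, T_\cA E_j) = \chi(E_i,E_j)$ have weights at most~$1$, and $w$ is empty by Lemma~\ref{lemma:growth}. Lemma~\ref{lemma:slopes} then gives $a = 0$. Now apply~\eqref{equal-twists} with $\cA' = 0$.
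\end{proof}

We can now prove Theorem~\ref{main-theorem}\eqref{main-phantom}. Let $\cA_i$ be a component of a universal decomposition. The locus in $U$ where its fiber is nonzero is closed: it is the image of the support of the projection to $\cA_i$ of the relative generator $\cO \oplus \dots \oplus \cO(N-1)$. By assumption this locus is dense, so it contains~$f$. Hence the induced good subcategory of $\cC$, which we also denote by~$\cA_i$, is nonzero. By Lemma~\ref{lemma:equal} we have $\rk\cA_i \ge 1$, and~\eqref{eq:ranks} gives $m \le N-1$.

The idempotent $P_{\cA_i}$ on $\Lambda$ has trace $\rk\cA_i$, so it remains nonzero after specialization at $1 \in \bT$. By Lemma~\ref{lemma:lambda}, the ordinary Euler pairing of $\cO_X(a)$ and $P_{\cA_i}\cO_X(b)$ is nonzero for some $a$ and~$b$. Both objects are restrictions of perfect complexes on~$\cX$, and $U$ is connected, so this pairing has the same value on every fiber. This proves part~\eqref{main-phantom}.

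\subsection{Uniqueness up to mutation}
\label{step-7}

Call a good subcategory $\cA$ \emph{periodic} if some positive power of its Serre functor acts on $\Lambda_\cA$ by a scalar of weight~$0$. A fractional Calabi--Yau component of a universal decomposition induces a periodic subcategory. Indeed, a line bundle on $\cM$ gives a character of $\mathrm{Stab}(f)$, which is trivial on $\bT_0$ because $\sigma$ inverts~$\bT_0$. A good subcategory of rank $1$ is also periodic, since its Serre functor acts on $\Lambda_\cA$ by a $\sigma$-invariant unit of~$R$.

\begin{proposition}
\label{prop:unique}
A decomposition $\cC = \langle \cA_1, \dots, \cA_m \rangle$ with nonzero periodic components has $m = e+1$. It is obtained from the decomposition induced by~\eqref{eq:standard} by a unique braid.
\end{proposition}

\begin{proof}
Let $\cA$ be periodic. On $\Lambda[q^{\pm 1}]$ we have
\begin{equation*}
T_\cA^n = 1 + \sum_{k=0}^{n-1} T_\cA^k (T_\cA - 1),
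\end{equation*}
and a power of $T_\cA$ acts on the image of $T_\cA - 1$ by a scalar of weight~$0$. So for $i,j \in \{0,1\}$ the weights of $\chi(E_i, T_\cA^n E_j)$ are bounded independently of $n \ge 0$. By Lemma~\ref{lemma:growth}, the words attached to the $T_\cA^n$ by Theorem~\ref{theorem:aut} have bounded length. An element of a free product whose powers have bounded syllable length is conjugate into a factor. Hence $T_\cA$ is conjugate in $\bar\cG$ to some $T_0^k$ or~$\rho^a$.

Scalar elements shift all slopes by the same integer. Comparing~\eqref{eq:slopes-A} with Lemma~\ref{lemma:slopes}, we see that $|k| \le 1$ in the first case and $a \in \{0, e, -e\}$ in the second. Moreover, $k = 1$ implies $\rk\cA = 1$, and $a = -e$ implies $\rk\cA = d-1$.

Tensoring by $\cO_Y(1)$ is $T_0^{-1}\rho$, so in $\bar\cG$ the relation~\eqref{eq:factorization} reads
\begin{equation}
\label{eq:coxeter}
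T_{\cA_1} \cdots T_{\cA_m} = \rho^{-e}\, T_{e-1} \cdots T_1 T_0.
\end{equation}
Pass to the abelianization of~$\bar\cG$. At least $e$ of the factors on the left are conjugate to~$T_0$, and at least one is conjugate to~$\rho^{-e}$. The ranks of these add up to $e + d - 1 = N-1$. By~\eqref{eq:ranks} and Lemma~\ref{lemma:equal}\eqref{equal-zero} there are no other factors, so $m = e+1$.

Let $\Gamma \subset \bar\cG$ be the kernel of the map to $\bZ/e$ that sends $\rho$ to $1$ and $T_0$ to~$0$. It is freely generated by $\rho^{-e}, T_{e-1}, \dots, T_0$. Each $T_{\cA_i}$ is conjugate in $\Gamma$ to one of these generators, and abelianizing~\eqref{eq:coxeter} in $\Gamma$ shows that each generator occurs once. We now use Artin's theorem \cite[\S1.4]{Bir}. It states that if conjugates of the generators of a free group, taken once each in some order, have the same product as the generators, then they are obtained from the generators by the Hurwitz action of a unique braid.

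The twists of the decomposition~\eqref{eq:standard} satisfy the same hypothesis. Indeed, the twists along $\iota_*\cO_X, \dots, \iota_*\cO_X(e-1)$ are conjugate to $T_0$, and their product is $\rho^e \circ (- \otimes \cO_Y(-e))$. So $T_\cK = \rho^{-e}$ in $\bar\cG$ by~\eqref{eq:factorization}. Therefore exactly one braid takes~\eqref{eq:standard} to a decomposition $\langle \cA'_1, \dots, \cA'_m \rangle$ with $T_{\cA'_i} = T_{\cA_i}$ in $\bar\cG$ for all~$i$. The ranks agree, since they are determined by these conjugacy classes. So $\cA'_i = \cA_i$ by Lemma~\ref{lemma:equal}\eqref{equal-twists}.
\end{proof}

In the situation of Theorem~\ref{main-theorem}\eqref{main-unique}, the proposition provides a mutation $\langle \cA'_1, \dots, \cA'_m \rangle$ of~\eqref{eq:standard} that agrees with the given decomposition on the fiber~$X$. The locus in $\cM$ where the two decompositions agree is open. Indeed, project a relative generator to $\cA_i$, and then to $\cA'_j$ for $j \ne i$; the locus in question is the complement of the images of the supports of the resulting objects. As $\cM$ is irreducible, this completes the proof of Theorem~\ref{main-theorem}.

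Finally, let $d = 2$. An $\Aut(Q)$-invariant decomposition of $\Db(Q)$ induces one of the equivariant category for the orthogonal group~\cite{Ela}, which is a universal decomposition. If it has length $n+1 = N-1$, then all its components have rank $1$ by~\eqref{eq:ranks}, and hence are periodic. So Corollary~\ref{cor:quadrics} follows from Theorem~\ref{main-theorem}\eqref{main-phantom} and Proposition~\ref{prop:unique}.
\qed

\begin{remark}
The only property of the semistable locus that we used is that it contains the form $f$ of~\S\ref{subsection-special}. Theorem~\ref{main-theorem} therefore holds over any $\GL(V)$-invariant open set of nonzero forms that contains~$f$. In particular, it applies to the whole universal hyperplane section of the Veronese embedding.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AA}
N.~Addington and P.~Aspinwall, \emph{Categories of massless D-branes and del Pezzo surfaces}, J. High Energy Phys. (2013), no.~7, 176.

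\bibitem{BDFIK}
M.~Ballard, D.~Deliu, D.~Favero, M.~U. Isik, and L.~Katzarkov, \emph{Homological projective duality via variation of geometric invariant theory quotients}, J. Eur. Math. Soc. \textbf{19} (2017).

\bibitem{BFK}
M.~Ballard, D.~Favero, and L.~Katzarkov, \emph{Variation of geometric invariant theory quotients and derived categories}, J. Reine Angew. Math. \textbf{746} (2019).

\bibitem{BFN}
D.~Ben-Zvi, J.~Francis, and D.~Nadler, \emph{Integral transforms and Drinfeld centers in derived algebraic geometry}, J. Amer. Math. Soc. \textbf{23} (2010).

\bibitem{Bir}
J.~Birman, \emph{Braids, links, and mapping class groups}, Ann. of Math. Stud., vol.~82, Princeton Univ. Press, 1974.

\bibitem{BBS}
C.~B\"ohning, H.-C. Graf von Bothmer, and P.~Sosna, \emph{On the Jordan--H\"older property for geometric derived categories}, Adv. Math. \textbf{256} (2014).

\bibitem{BK}
L.~Borisov and K.~Kemboi, \emph{Non-existence of phantoms on some non-generic blowups of projective spaces}, preprint (2024).

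\bibitem{CHS}
W.~Chang, F.~Haiden, and S.~Schroll, \emph{Braid group actions on branched coverings and full exceptional sequences}, preprint (2023).

\bibitem{Ela}
A.~Elagin, \emph{Descent theory for semiorthogonal decompositions}, Sb. Math. \textbf{203} (2012).

\bibitem{Eli}
R.~Eliseev, \emph{Nontransitivity of braid group actions on exceptional bases in $K_0(\mathbb{P}^n)$ for $n=4,6$}, arXiv:2609.31413.

\bibitem{HLS}
D.~Halpern-Leistner and I.~Shipman, \emph{Autoequivalences of derived categories via geometric invariant theory}, Adv. Math. \textbf{303} (2016).

\bibitem{Hir}
Y.~Hirano, \emph{Derived Kn\"orrer periodicity and Orlov's theorem for gauged Landau--Ginzburg models}, Compos. Math. \textbf{153} (2017).

\bibitem{IU}
A.~Ishii and H.~Uehara, \emph{Autoequivalences of derived categories on the minimal resolutions of $A_n$-singularities on surfaces}, J. Differential Geom. \textbf{71} (2005).

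\bibitem{Kempf}
G.~Kempf, \emph{Instability in invariant theory}, Ann. of Math. (2) \textbf{108} (1978).

\bibitem{Krah}
J.~Krah, \emph{A phantom on a rational surface}, Invent. Math. \textbf{235} (2024).

\bibitem{KO}
S.~Kuleshov and D.~Orlov, \emph{Exceptional sheaves on del Pezzo surfaces}, Russian Acad. Sci. Izv. Math. \textbf{44} (1995).

\bibitem{K07}
A.~Kuznetsov, \emph{Homological projective duality}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{105} (2007).

\bibitem{K08}
A.~Kuznetsov, \emph{Derived categories of quadric fibrations and intersections of quadrics}, Adv. Math. \textbf{218} (2008).

\bibitem{K11}
A.~Kuznetsov, \emph{Base change for semiorthogonal decompositions}, Compos. Math. \textbf{147} (2011).

\bibitem{K19}
A.~Kuznetsov, \emph{Calabi--Yau and fractional Calabi--Yau categories}, J. Reine Angew. Math. \textbf{753} (2019).

\bibitem{KP}
A.~Kuznetsov and A.~Perry, \emph{Homological projective duality for quadrics}, J. Algebraic Geom. \textbf{30} (2021).

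\bibitem{Lic}
A.~Licata, \emph{On the 2-linearity of the free group}, Contemp. Math. \textbf{683} (2017).

\bibitem{Nord}
A.~Nordskova, \emph{Full exceptional collections on Fano threefolds and the braid group action}, preprint (2024).

\bibitem{Pir}
D.~Pirozhkov, \emph{Admissible subcategories of del Pezzo surfaces}, Adv. Math. \textbf{424} (2023).

\bibitem{Seg}
E.~Segal, \emph{Equivalences between GIT quotients of Landau--Ginzburg B-models}, Comm. Math. Phys. \textbf{304} (2011).

\bibitem{Report}
A.~Yuan (organizer), \emph{Report on the first Jane Street Math+AI Workshop}, arXiv:2612.50916.

\end{thebibliography}

\end{document}
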